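\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{example}{\sc Example}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{theorem}{\sc Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\nul}{\varnothing}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\inn}{\operatorname{in}}

\title[Priors, Exclusion, and Dominant Strategies]{Priors, Exclusion, and Dominant Strategies\\ in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bayesian mechanism can be tuned to the distribution of preferences, while a strategyproof mechanism must work at every profile. Azevedo and Budish showed that this gap closes in large markets, provided that equilibria vary quasi-continuously with the prior and that strategyproofness is weakened to an approximate interim condition. We remove the continuity assumption and restore ex-post incentives. In any anonymous environment with $n$ agents and finitely many types, one prior-free mechanism reproduces an arbitrary family of Bayes--Nash equilibria, at nearby priors, up to an error of $O(n^{-1/3})$. No agent gains more than this amount by misreporting at any profile. If agents can be excluded, as in assignment problems, auctions and club goods, the mechanism can be made \emph{exactly} strategyproof. It then attains the Bayesian optimum of any additive objective, at every prior, up to the same order of error. The error falls to $O(n^{-1/2})$ when no type is rare. Both rates are optimal, and without exclusion exact strategyproofness can cost a constant.
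\end{abstract}

\section{Introduction}

Designers of school choice systems, course allocation procedures and auctions choose between two kinds of incentive guarantee. In a \emph{Bayesian} mechanism, agents best respond to a commonly known distribution of preferences, and the rules may depend on that distribution. In a \emph{strategyproof} mechanism, reporting the truth is optimal whatever the others report. Strategyproofness asks much less of the participants, but it is restrictive: it conflicts with efficiency and fairness in assignment \citep{zhou1990} and in exchange \citep{barbera1995}. How much of this cost remains when the market is large?

The most general answer so far is due to \citet{azevedo2019}. They call a mechanism \emph{strategyproof in the large} (SP-L) if the expected gain from misreporting vanishes against independent draws from any fixed full-support distribution. They take a mechanism together with a limit Bayes--Nash equilibrium for each prior, and they assume that this family of equilibria is \emph{quasi-continuous}. They then construct an SP-L mechanism with approximately the same outcomes. The contrast between a restrictive exact notion and a nearly free interim notion is one of their main arguments for SP-L.

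Their theorem leaves two questions open. Is a continuity assumption needed? Equilibrium outcomes jump with the prior in many applications, and the designer does not control how they jump. And is it necessary to settle for an approximate interim guarantee? An SP-L mechanism may still offer large gains from manipulation at particular profiles.

We answer both questions, and we find the exact order of the cost. The idea is to offer each agent a menu that her own report almost never affects and that can be honored at every profile. We round the reported number of agents of each type to a randomly shifted grid, as in \citet{nguyen2025}, and use the rounded counts as a prior. We then simulate the equilibrium for this prior on a fictitious population, whose outcomes are passed to real agents of the same type. The new step is to draw the fictitious population from a \emph{reweighted} distribution. The reweighting makes every real agent receive exactly her equilibrium lottery, scaled by a factor that is the same for all reports. Incentive constraints therefore survive even when they bind.

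First, we treat arbitrary anonymous feasibility constraints. Every family of Bayes--Nash equilibria is approximated by one mechanism in which misreporting gains at most $O(n^{-1/3})$ at every profile (Theorem~\ref{thm:general}). The equilibria at different priors need not be related in any way.

Second, we treat environments in which any agent can be given nothing without affecting the others. Here the mechanism can be made exactly strategyproof (Theorem~\ref{thm:exact}). Both conclusions carry over to limit equilibria, so the theorem of Azevedo and Budish holds without quasi-continuity and with ex-post incentives (Theorem~\ref{thm:limit}).

Third, we measure the cost of dominant strategies. Under exclusion, one strategyproof mechanism is within $O(n^{-1/3})$ of the Bayesian optimum at all priors simultaneously, and within $O(n^{-1/2})$ at priors bounded away from the boundary (Theorem~\ref{thm:value}). Neither rate can be improved, even with two types (Theorem~\ref{thm:lower}). The slower rate is caused by rare types. A Bayesian mechanism can motivate a small group by making its members pivotal, and a prior-free mechanism cannot do so for every size of the group.

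\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{l|lll}
\hline
 & Incentives & Constraints & Benchmark\\
\hline
Azevedo and Budish & SP-L & Anonymous & Quasi-continuous equilibria\\
Hashimoto & Exact & Supply & Continuum mechanisms\\
Theorems~\ref{thm:general}, \ref{thm:limit} & Approximate, ex post & Anonymous & Arbitrary equilibria\\
Theorems~\ref{thm:exact}--\ref{thm:value} & Exact & With exclusion & Arbitrary equilibria; optimum\\
\hline
\end{tabular}
\medskip
\caption{Prior-free approximation results for large markets.}
\end{table}

Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:surr} develops the reweighted simulation. Section~\ref{sec:mech} defines the mechanisms and establishes their incentive properties. Section~\ref{sec:cost} gives the matching bounds on the cost, and Section~\ref{sec:concl} concludes.

\section{Relationship to existing work}\label{sec:lit}

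\subsection*{Large markets: approximate incentives}
The study of vanishing incentives to manipulate goes back to \citet{roberts1976}. Our starting point is Theorem~2 of \citet{azevedo2019}. Their SP-L mechanism converges to the equilibrium outcome at priors where the family of equilibria is continuous, and to a mixture of outcomes at nearby priors elsewhere. It plays the equilibrium associated with the exact empirical distribution, so a single report can change which equilibrium is played. We work in their anonymous model. \citet{kearns2015} use differential privacy to construct mediators with approximate ex-post incentives in games where each player has a small effect on the payoffs of the others. We place no such restriction on the mechanism being simulated.

\subsection*{Large markets: exact incentives}
The closest work on exact incentives is \citet{hashimoto2018}. His generalized random priority mechanism is feasible and ex-post incentive compatible, and it approximates mechanisms for continuum economies with supply constraints. He allows interdependent values, which we do not. On the other hand, we start from equilibria of the finite market, which need not have a limit. We also allow any anonymous constraint that permits exclusion, and we obtain optimal rates. \citet{kovalenkov2002} gives strategyproof mechanisms that approximate Walrasian exchange. \citet{nissim2012} obtain exact incentives for general objectives when the designer can restrict how agents react to the outcome. For particular revenue problems, prior-free mechanisms are known to be asymptotically optimal \citep{segal2003,baliga2003}. With a known prior, one-dimensional types and transfers, Bayesian and dominant-strategy implementation are equivalent \citep{manelli2010,gershkov2013}.

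\subsection*{Techniques}
Rounding a statistic of the reports to a random grid is the consensus estimate of \citet{goldberg2003}. Serving only those agents who cannot change the estimate is a form of the cross-checking of \citet{ha2013}. We use the grid on type counts introduced by \citet{nguyen2025}, who apply it to combinatorial assignment and obtain strategyproofness with high probability. Letting real agents inherit the outcomes of simulated \emph{surrogates} is due to \citet{hartline2011} and \citet{bei2011}; see also \citet{daskalakis2012}. Those reductions use payments and yield Bayesian incentives at a known prior. Our Lemma~\ref{lem:surr} uses no payments and holds profile by profile. Lemma~\ref{lem:lip} adapts their fractional assignment of types to surrogates, with service probabilities in the role of prices.

\section{Model}\label{sec:model}

There are $n$ agents, a finite set $T$ of \emph{types} with $|T|=\tau\ge 2$, and a finite set $X$ of individual \emph{outcomes}. An agent of type $t$ has a utility function $u_t:X\to\mathbb{R}$ whose values lie in an interval of length one. She evaluates lotteries by expected utility. The set $Y\subseteq X^n$ of \emph{feasible allocations} is nonempty and is closed under permutations of the agents.\footnote{\citet{azevedo2019} impose anonymity on the mechanism rather than on $Y$. An anonymous mechanism only uses allocations all of whose permutations are feasible, so we may take $Y$ to be the set of these.} We call $(n,T,X,u,Y)$ an \emph{environment}. An outcome may include a payment or the state of a public good.

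\begin{definition}
An environment \emph{permits exclusion} if there is an outcome $\nul\in X$, with $u_t(\nul)=0$ for all $t$, such that replacing any coordinate of a feasible allocation by $\nul$ gives a feasible allocation.
\end{definition}

Capacity constraints, auctions with a finite set of payments, and excludable public goods permit exclusion. Pure public goods do not.

A \emph{mechanism} is a map $F:T^n\to\Delta(Y)$, and $F_i(\bt)\in\Delta(X)$ is the lottery of agent $i$ at the profile $\bt$. The \emph{count vector} $c$ of a profile records the number $c_t$ of agents of each type $t$, and $c_{\min}=\min_t c_t$. For probability vectors, $\|p-p'\|=\frac12\sum_x|p(x)-p'(x)|$ is the total variation distance.

\begin{definition}
A mechanism $F$ is \emph{$\epsilon$-strategyproof} if
\[
u_{t_i}(F_i(\bt))\ \ge\ u_{t_i}(F_i(s,\bt_{-i}))-\epsilon
\qquad\text{for all } \bt\in T^n,\ i\le n,\ s\in T .
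\]
It is \emph{strategyproof} if this holds with $\epsilon=0$.
\end{definition}

A sequence of $\epsilon_n$-strategyproof mechanisms with $\epsilon_n\to0$ is in particular SP-L.

A \emph{prior} is a distribution $\mu\in\Delta(T)$ from which types are drawn independently. We write $\mu_{\min}=\min_t\mu_t$. The \emph{interim rule} of a mechanism $G$ under $\mu$ is
\[
\varphi(t)=\frac1n\sum_{j=1}^n\E_{\bs\sim\mu^n}\big[\,G_j(\bs)\ \big|\ s_j=t\,\big]\in\Delta(X),
\]
defined for $t$ in the support of $\mu$. Its \emph{regret} is the maximum of $u_t(\varphi(s))-u_t(\varphi(t))$ over $s$ and $t$ in the support. By the revelation principle, any Bayes--Nash equilibrium of any game form with outcomes in $Y$ induces a mechanism with zero regret.

\begin{definition}
A \emph{Bayesian family} assigns to each full-support prior $\nu$ a mechanism $G_\nu$, whose interim rule under $\nu$ is denoted $\varphi_\nu$. The family has \emph{regret at most $\delta$} if every $\varphi_\nu$ does.
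\end{definition}

\begin{example}\label{ex:vote}
The agents share one of two public alternatives, $L$ or $R$. Types $A$ and $B$ value $L$ at $1$ and $\frac14$ respectively, type $C$ values $R$ at $1$, and all other values are zero. For each prior, the constant mechanism that picks the alternative with the higher expected value has zero regret. Suppose that we run this family at the reported distribution, breaking ties in favor of $R$. If four fifths of the agents have type $B$ and the rest have type $C$, then a type-$B$ agent gains $\frac14$ by reporting $A$, however large the market is.
\end{example}

\section{Reweighted surrogates}\label{sec:surr}

Suppose that we have fixed a prior $\nu$ and a mechanism $G$, and that we know an upper bound $b_t$ on the number of agents of each type. We would like to give every agent her interim lottery. It is natural to draw $n$ surrogates from $\nu$, run $G$ on them, and match each real agent to a surrogate of her own type.

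This does not quite work. A profile with many surrogates of type $t$ contributes more to $\varphi(t)$ than a profile with few, but the matching does not reflect this. The bias is small, yet it can be the whole reason why an agent is truthful under $G$. The following lemma removes it. Write $N_t(\bs)$ for the number of coordinates of $\bs$ that equal $t$.

\begin{lemma}[Surrogates]\label{lem:surr}
Let $\nu$ have full support, let $G$ have interim rule $\varphi$ under $\nu$, and let $b\in\mathbb{Z}_{\ge0}^T$ satisfy $\sum_t b_t\ge n$. Define
\[
z(\bs)=\max_{t\in T}\frac{\max\{N_t(\bs),b_t\}}{n\nu_t},\qquad Z=\E_{\bs\sim\nu^n}[z(\bs)].
\]
For every profile $\bt$ with count vector $c\le b$, there is a random feasible allocation, together with a random set of \emph{served} agents, such that
\begin{equation}\label{eq:served}
\Prob(i\text{ is served and receives }x)=\frac{\varphi(t_i)(x)}{Z}\qquad\text{for all } i \text{ and } x.
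\end{equation}
Moreover,
\begin{equation}\label{eq:Z}
1\le Z\le \max_t\frac{b_t}{n\nu_t}+\Big(\sum_t\frac1{n\nu_t}\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Draw a surrogate profile $\bs$ with probability $\nu^n(\bs)z(\bs)/Z$, and then draw $y$ from $G(\bs)$. Give the pair consisting of agent $i$ and surrogate $j$ the weight $1/(n\nu_{t_i}z(\bs))$ if $s_j=t_i$, and weight zero otherwise. The total weight at an agent of type $t$ is $N_t(\bs)/(n\nu_tz(\bs))\le1$. The total weight at a surrogate of type $t$ is $c_t/(n\nu_tz(\bs))\le1$.

By the Birkhoff--von Neumann theorem, a nonnegative matrix with row and column sums at most one is a convex combination of partial matchings. Draw such a matching, independently of $y$ given $\bs$, and call the matched agents served. Complete it to a perfect matching in any way, and give each agent the outcome of her surrogate. The allocation is a permutation of $y$, so it is feasible. For $t=t_i$, the probability in \eqref{eq:served} equals
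\[
\sum_{\bs}\frac{\nu^n(\bs)z(\bs)}{Z}\sum_{j:\,s_j=t}\frac{G_j(\bs)(x)}{n\nu_tz(\bs)}
=\frac1Z\cdot\frac1n\sum_{j=1}^n\ \sum_{\bs:\,s_j=t}\frac{\nu^n(\bs)}{\nu_t}\,G_j(\bs)(x)
=\frac{\varphi(t)(x)}{Z}.
\]

Since $\sum_tb_t\ge n$, we have $\max_tb_t/(n\nu_t)\ge1$. Hence
\[
1\le z(\bs)\le\max_t\frac{b_t}{n\nu_t}+\Big(\sum_t\Big(\frac{N_t(\bs)}{n\nu_t}-1\Big)^2\Big)^{1/2}.
\]
Take expectations, and use Jensen's inequality and $\operatorname{Var}N_t\le n\nu_t$, to get \eqref{eq:Z}.
\end{proof}

The constant $Z$ depends only on $\nu$ and $b$. It is the same for all types and for all profiles whose counts are below $b$.

\section{The grid-surrogate mechanisms}\label{sec:mech}

\subsection{Random grid}
We now choose $b$ so that a single agent is unlikely to affect it. Let
\[
\lambda=\lceil n^{1/2}\rceil,\qquad m=\lceil n^{2/3}\rceil .
\]
Draw an \emph{offset} $\zeta$ uniformly from $\{1,\dots,\lambda\}^T$. For a count vector $c$, put
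\begin{equation}\label{eq:b}
b_t=\max\big\{m,\ \min\{g\in\zeta_t+\lambda\mathbb{Z}:g\ge c_t\}\big\},\qquad |b|=\sum_tb_t .
\end{equation}
The floor $m$ ensures that every type will have many surrogates.

Call agent $i$ \emph{settled} if, for every $t$, the number of \emph{other} agents who report $t$ is not in $\zeta_t+\lambda\mathbb{Z}$. This event does not depend on her own report. When it occurs, $b$ does not depend on her report either. For any reports of the others, she fails to be settled with probability at most $\tau/\lambda$.

Our errors are measured by
\[
e(c)=\frac{4\tau}{\sqrt{\max\{n^{2/3},\,c_{\min}\}}} .
\]
This is at most $4\tau n^{-1/3}$, and it is $O(n^{-1/2})$ when every type makes up a constant share of the market.

\begin{lemma}[Grid]\label{lem:grid}
Fix $c$ and $\zeta$, let $\nu=b/|b|$, and let $Z$ be as in Lemma~\ref{lem:surr}. Then
\[
\Big\|\nu-\frac cn\Big\|\le\frac{|b|}n-1\le e(c)\qquad\text{and}\qquad \frac\tau\lambda+1-\frac1Z\le e(c).
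\]
\end{lemma}

The proof is a short calculation, given in Appendix~\ref{app:grid}.

\subsection{Mechanisms}

\begin{definition}[GS and GS-X]
Given a Bayesian family $(G_\nu)$, the \emph{grid-surrogate mechanism} GS has three steps.
\begin{itemize}
\item[(i)] Draw the offset $\zeta$ and collect the reports.
\item[(ii)] Compute $b$ from \eqref{eq:b}, and set $\nu=b/|b|$.
\item[(iii)] Draw an allocation by applying Lemma~\ref{lem:surr} to $\nu$, $G_\nu$ and $b$.
\end{itemize}
If the environment permits exclusion, the mechanism GS-X adds a fourth step.
\begin{itemize}
\item[(iv)] Give $\nul$ to every agent who is not both served and settled.
\end{itemize}
\end{definition}

Both mechanisms always return a feasible allocation, and neither uses the true prior.

\subsection{Properties}

\begin{theorem}[Approximate dominant strategies]\label{thm:general}
Consider any environment and any Bayesian family with regret at most $\delta$. At every profile $\bt$, with count vector $c$, and for every agent $i$, the mechanism GS has the following properties.
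\begin{itemize}
\item[(i)] Agent $i$ gains at most $\delta+e(c)$ by misreporting.
\item[(ii)] Her lottery is within $e(c)$ of a convex combination of the lotteries $\varphi_\nu(t_i)$ with $\|\nu-c/n\|\le e(c)$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition on $\zeta$. By \eqref{eq:served}, an agent who reports $s$ receives a lottery of the form $Z^{-1}\varphi_\nu(s)+(1-Z^{-1})r$ for some $r\in\Delta(X)$. Averaging over $\zeta$ and applying Lemma~\ref{lem:grid} gives (ii). If agent $i$ is settled, then $\nu$ and $Z$ are the same for all her reports, so she gains at most $\delta+1-Z^{-1}$ by misreporting. Otherwise she gains at most one, and this happens with probability at most $\tau/\lambda$. Lemma~\ref{lem:grid} now gives (i).
\end{proof}

\begin{theorem}[Exact dominant strategies]\label{thm:exact}
Consider an environment that permits exclusion and a Bayesian family with zero regret.
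\begin{itemize}
\item[(i)] GS-X is strategyproof, even if the offset is announced in advance.
\item[(ii)] At every profile, the lottery of agent $i$ is a convex combination of $\nul$, with weight at most $e(c)$, and of the lotteries $\varphi_\nu(t_i)$ with $\|\nu-c/n\|\le e(c)$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition on $\zeta$ and on the reports of the others. If agent $i$ is not settled, she receives $\nul$ whatever she reports. If she is settled, reporting $s$ gives her exactly $Z^{-1}\varphi_\nu(s)+(1-Z^{-1})\nul$, where $\nu$ and $Z$ do not depend on $s$. Since $\varphi_\nu$ has zero regret, $s=t_i$ is optimal. Part (ii) follows by averaging over $\zeta$ and applying Lemma~\ref{lem:grid}.
\end{proof}

GS-X wastes a small amount of resources and need not be Pareto efficient. There is therefore no conflict with the impossibility theorems for finite markets.

\subsection{Limit equilibria}
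We next turn to the setting of \citet{azevedo2019}. Fix $T$, $X$ and $u$, and let $Y_n$ be the feasible set with $n$ agents. A \emph{limit family} consists of a Bayesian family $(G^n_\nu)$ for each $n$ such that, for every full-support prior $\nu$, the interim rules $\varphi^n_\nu$ converge to a rule $\varphi_\nu$ with zero regret. The convergence need not be uniform in $\nu$.

Any family of limit Bayes--Nash equilibria in their sense is a limit family. Here $G^n_\nu$ runs the given $n$-agent mechanism on the actions prescribed by the equilibrium for $\nu$.

\begin{theorem}[No continuity is needed]\label{thm:limit}
For every limit family there are mechanisms $F^n$ and numbers $\epsilon_n\to0$ with the following properties.
\begin{itemize}
\item[(i)] $F^n$ is $\epsilon_n$-strategyproof. It is strategyproof if all the environments permit exclusion.
\item[(ii)] At every profile, the lottery of agent $i$ is within $\epsilon_n$ of a convex combination of the lotteries $\varphi_\nu(t_i)$ with $\|\nu-c/n\|\le\epsilon_n$.
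\end{itemize}
Suppose also that $\nu\mapsto\varphi_\nu$ is Borel measurable, and let $\Lambda$ be any Borel probability measure on the full-support priors. Then the $F^n$ can be chosen so that, in addition,
\begin{itemize}
\item[(iii)] for $\Lambda$-almost every $\mu$, the interim rule of $F^n$ under $\mu$ converges to $\varphi_\mu$.
\end{itemize}
\end{theorem}

The proof, in Appendix~\ref{app:limit}, restricts the mechanism to a finite set of priors that grows slowly with $n$. By (ii) and the law of large numbers, the outcome converges to the equilibrium outcome at every prior where $\varphi$ is continuous. Part (iii) gives convergence at the true prior even when $\varphi$ is continuous nowhere.

One cannot ask for convergence at every prior. The interim rule of a mechanism is a polynomial in $\mu$, and a pointwise limit of polynomials has points of continuity. In Example~\ref{ex:vote}, however, we may select $L$ when $\mu_A$ is rational and $R$ otherwise.

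\section{The cost of dominant strategies}\label{sec:cost}

An \emph{objective} is a function $w:T\times X\to[0,1]$, extended linearly to lotteries. After rescaling, examples include welfare, revenue and the number of agents who receive a good. The value of a mechanism $F$ at a profile is
\[
W(F,\bt)=\frac1n\sum_iw(t_i,F_i(\bt)).
\]
In an environment that permits exclusion, the \emph{Bayesian optimum} $V(\mu)$ is the largest value of $\E_{\bt\sim\mu^n}W(G,\bt)$ over mechanisms $G$ whose interim rule under $\mu$ has zero regret and is \emph{individually rational}, meaning that $u_t(\varphi(t))\ge0$ for all $t$ in the support of $\mu$. This is a finite linear program, and it is feasible because everyone can be excluded.

\subsection*{Upper bound}
Theorem~\ref{thm:exact} compares GS-X with equilibria at nearby priors. To compare it with the optimum at the true prior, we need to know that $V$ cannot drop suddenly.

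\begin{lemma}[Stability of the optimum]\label{lem:lip}
Suppose that the environment permits exclusion. For every prior $\mu$ and every full-support prior $\nu$,
\[
V(\nu)\ge V(\mu)-(\tau+1)\|\mu-\nu\| .
\]
\end{lemma}

The difficulty is that a small change in the prior may double the demand for the lottery of a rare type. Rationing that lottery may in turn make the rare type prefer another. In Appendix~\ref{app:lip} we find service probabilities that clear the market for lotteries, and we show that they displace only a small mass of agents.

\begin{theorem}[Prior-free optimality]\label{thm:value}
For every environment that permits exclusion and every objective, there is a strategyproof mechanism $F$, giving every agent nonnegative expected utility at every profile, with the following properties.
\begin{itemize}
\item[(i)] $W(F,\bt)\ge V(c/n)-(\tau+3)\,e(c)$ at every profile $\bt$.
\item[(ii)] For every prior $\mu$,
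\[
\E_{\bt\sim\mu^n}W(F,\bt)\ \ge\ V(\mu)-\frac{15\,\tau^{5/2}}{\sqrt{\max\{n^{2/3},\,n\mu_{\min}\}}}.
\]
\end{itemize}
\end{theorem}

The mechanism is GS-X applied to the family of optimal Bayesian mechanisms (Appendix~\ref{app:value}). The bounds do not depend on the number of outcomes or on the feasible set.

\subsection*{Lower bounds}
The dependence on $n$ in Theorem~\ref{thm:value} is optimal, even if incentives are only required to hold approximately.

\begin{theorem}[Optimality of the rates]\label{thm:lower}
Let $K$ be an integer with $\max\{2500,n^{2/3}\}\le K\le n/6$. There are an $n$-agent environment with two types that permits exclusion, and an objective, with the following property. For every $\frac1{50\sqrt K}$-strategyproof mechanism $F$ there is a prior $\mu$ with $\frac K{2n}\le\mu_{\min}\le\frac{3K}n$ and
\[
\E_{\bt\sim\mu^n}W(F,\bt)\le V(\mu)-\frac1{1250\sqrt K}.
\]
\end{theorem}

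Taking $K=\lceil n^{2/3}\rceil$ gives a loss of order $n^{-1/3}$. Taking $K=\lfloor n/6\rfloor$ gives a loss of order $n^{-1/2}$ at priors bounded away from the boundary. The same construction shows that the order of $e(c)$ in Theorem~\ref{thm:general} cannot be improved.

In the construction (Appendix~\ref{app:lower}), a minority of about $K$ agents would gain about $K^{-1/2}$ by passing as the majority. A designer who knows the prior offsets this gain by making each of them pivotal for a public decision with probability about $K^{-1/2}$. A designer who must handle all group sizes between $K$ and $2K$ can offer only $1/K$ on average. She must then either degrade the lottery of the majority, at a cost of order $K^{-1/2}$, or give up on the minority, at a cost of order $K/n$. The two costs balance at $K=n^{2/3}$.

Finally, exclusion cannot be dropped from Theorem~\ref{thm:exact} or Theorem~\ref{thm:value}. The reason is the familiar fact that a strategyproof vote cannot respond to the intensity of preferences.

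\begin{proposition}\label{prop:excl}
In Example~\ref{ex:vote}, every strategyproof mechanism has, at some prior, expected average utility at least $\frac19-n^{-1/2}$ below that of a constant mechanism.
\end{proposition}

\begin{proof}
Let $r(\bt)$ be the probability of $L$. Types $A$ and $B$ both strictly prefer $L$, so strategyproofness implies that $r$ is unchanged when an agent switches between these two reports. Thus $r$ depends only on the set of agents who report $C$. Let $f$ be the fraction of such agents. The pair $(r,f)$ has the same distribution under $\mu=(\frac23,0,\frac13)$ and under $\mu'=(0,\frac23,\frac13)$, and $\E|f-\frac13|\le\frac12n^{-1/2}$.

Under $\mu$, the loss relative to always choosing $L$ is $\E[(1-r)(1-2f)]\ge\frac13(1-\E r)-n^{-1/2}$. Under $\mu'$, the loss relative to always choosing $R$ is $\E[r(5f-1)/4]\ge\frac16\E r-n^{-1/2}$. At least one of $\frac13(1-\E r)$ and $\frac16\E r$ is at least $\frac19$.
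\end{proof}

If agents could be excluded from the public alternative in this example, the loss would vanish by Theorem~\ref{thm:value}.

\section{Conclusion}\label{sec:concl}

In a large anonymous market with finitely many types, anything that can be achieved in Bayes--Nash equilibrium can be approximated with nearly dominant strategies and without knowing the prior. When agents can be excluded, the strategies can be exactly dominant. The worst-case cost is of order $n^{-1/3}$, and of order $n^{-1/2}$ when no type is rare.

Several questions remain. Our bounds grow polynomially with the number of types, and we do not treat infinite type spaces or interdependent values. Our lower bound uses a general objective and utilities that depend on $n$, so particular environments may admit faster rates. Finally, we make no claim about computation. It would be useful to know when the reweighted surrogate population can be sampled efficiently.

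\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:grid}}\label{app:grid}
Let $\gamma=|b|/n\ge1$ and $\sigma=(\sum_t1/b_t)^{1/2}$. Since $b\ge c$, we have $\nu\ge\gamma^{-1}c/n$ coordinatewise, and so $\|\nu-c/n\|\le1-\gamma^{-1}\le\gamma-1$. Since $n\nu_t=b_t/\gamma$, inequality \eqref{eq:Z} gives $Z\le\gamma+\sqrt\gamma\,\sigma\le\gamma(1+\sigma)$. Hence $1-1/Z\le(\gamma-1)+\sigma$. It now suffices to show that
\begin{equation}\label{eq:three}
\frac\tau\lambda+(\gamma-1)+\sigma\le e(c).
\end{equation}
The first term is at most $\tau n^{-1/2}$.

If $c_{\min}\ge m$, then $b_t-c_t\le\lambda-1\le n^{1/2}$ for all $t$. So $\gamma-1\le\tau n^{-1/2}$ and $\sigma\le(\tau/c_{\min})^{1/2}$. The left side of \eqref{eq:three} is at most $3\tau c_{\min}^{-1/2}\le e(c)$.

If $c_{\min}<m$, then $c_{\min}<n^{2/3}$ and $e(c)=4\tau n^{-1/3}$. For all $t$ we have $b_t\ge m$ and $b_t-c_t\le m\le2n^{2/3}$. So $\gamma-1\le2\tau n^{-1/3}$ and $\sigma\le\tau n^{-1/3}$, and \eqref{eq:three} follows. \qed

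\subsection{Proof of Theorem~\ref{thm:limit}}\label{app:limit}
Let $\mathcal P$ be the set of full-support priors, and fix an integer $k\ge2$.

\smallskip\noindent\emph{A finite set of priors.} We construct a map $\pi_k:\mathcal P\to\mathcal P$ with finite range such that
\begin{equation}\label{eq:pi}
p_t\le(1+1/k)\,\pi_k(p)_t\qquad\text{for all }p\in\mathcal P\text{ and }t\in T.
\end{equation}
This implies $\|\pi_k(p)-p\|\le1/k$. For parts (i) and (ii), let $\pi_k(p)_t$ be proportional to $\lceil k\tau p_t\rceil$. These integers sum to at most $(k+1)\tau$, so the range is finite and \eqref{eq:pi} holds. In this case set $h_k=1$.

For part (iii) we modify this map. By Lusin's theorem there are compact sets $C_2\subseteq C_3\subseteq\cdots$ in $\mathcal P$, whose union has $\Lambda$-measure one, such that $\varphi$ is continuous on each $C_k$. Choose $h_k>0$ so that $2h_k\le\mu_{\min}/k$ for all $\mu\in C_k$, and so that $\|\varphi_\mu(t)-\varphi_{\mu'}(t)\|\le1/k$ for all $t$ and all $\mu,\mu'\in C_k$ with $\|\mu-\mu'\|\le3h_k$. Let $D_k$ be a finite subset of $C_k$ such that every point of $C_k$ is within $h_k$ of $D_k$. Whenever $p$ is within $2h_k$ of $D_k$, redefine $\pi_k(p)$ to be a nearest point of $D_k$. The range is still finite, \eqref{eq:pi} still holds, and
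\begin{equation}\label{eq:lusin}
\mu\in C_k\ \text{ and }\ \|p-\mu\|\le h_k\quad\Longrightarrow\quad\|\varphi_{\pi_k(p)}(t)-\varphi_\mu(t)\|\le1/k\ \text{ for all }t.
\end{equation}

\smallskip\noindent\emph{The mechanism.} Run GS with $\nu=\pi_k(b/|b|)$ and $G^n_\nu$ in steps (ii) and (iii). By \eqref{eq:Z}, \eqref{eq:pi} and Lemma~\ref{lem:grid},
\[
Z\le(1+1/k)(1+4\tau n^{-1/3})+(\tau/(n\nu_{\min}))^{1/2}.
\]
The range of $\pi_k$ and the set $X$ are finite. Hence there is $n_k$ such that the following hold for all $n\ge n_k$.
\begin{itemize}
\item[(a)] $Z\le1+2/k$ at all profiles and offsets, and $\tau/\lambda\le1/k$.
\item[(b)] $\varphi^n_\nu(t)(x)\ge(1-1/k)\varphi_\nu(t)(x)$ for all $t$, all $x$, and all $\nu$ in the range of $\pi_k$.
\item[(c)] $4\tau n^{-1/3}\le\min\{1/k,h_k/2\}$.
\item[(d)] If one type is fixed and the other $n-1$ are drawn independently from any prior $\mu$, then $\Prob(\|c/n-\mu\|>h_k/2)\le1/k$.
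\end{itemize}
Condition (d) follows from Chebyshev's inequality. Take the $n_k$ to be increasing, use the mechanism with parameter $k$ when $n_k\le n<n_{k+1}$, and set $\epsilon_n=4/k$ for those $n$. For $n<n_2$, use a constant mechanism and set $\epsilon_n=1$.

By \eqref{eq:served} and (b), given $\zeta$, an agent who reports $s$ receives $\theta\varphi_\nu(s)+(1-\theta)r$ for some lottery $r$, where $\theta=(1-1/k)/Z\ge1-3/k$. As in the proof of Theorem~\ref{thm:general}, she gains at most $3/k+\tau/\lambda\le4/k$ by misreporting. Also $\|\nu-c/n\|\le2/k$, by \eqref{eq:pi}, (c) and Lemma~\ref{lem:grid}. This proves (ii) and the first claim in (i).

If exclusion is permitted, add the following step. A served and settled agent with report $s$ and outcome $x$ keeps that outcome with probability $(1-1/k)\varphi_\nu(s)(x)/\varphi^n_\nu(s)(x)$, which is at most one by (b). In all other cases she receives $\nul$. A settled agent now receives exactly $\theta\varphi_\nu(s)+(1-\theta)\nul$, and $\varphi_\nu$ has zero regret. So the mechanism is strategyproof, as in the proof of Theorem~\ref{thm:exact}. The expected weight moved to $\nul$ is at most $4/k$, so (ii) still holds.

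For (iii), let $\mu\in C_k$, fix an agent of type $t$, and draw the other types from $\mu$. By (c), (d) and Lemma~\ref{lem:grid}, with probability at least $1-1/k$ the point $b/|b|$ is within $h_k$ of $\mu$. By \eqref{eq:lusin}, her interim lottery is then within $6/k$ of $\varphi_\mu(t)$. The sets $C_k$ increase, so convergence holds on their union. \qed

\subsection{Proof of Lemma~\ref{lem:lip}}\label{app:lip}
Let $S$ be the support of $\mu$ and let $D=\|\mu-\nu\|$. Let $G$ attain $V(\mu)$, with interim rule $\varphi$. By permuting the agents at random, we may assume that each agent's interim rule is $\varphi$. Put $v_{ta}=u_t(\varphi(a))$ for $t\in T$ and $a\in S$. Then $v_{tt}\ge\max\{0,v_{ta}\}$ for $t,a\in S$.

\smallskip\noindent\emph{Claim.} There are $f\in\mathbb{R}_{\ge0}^{T\times S}$ and $\theta\in[0,1]^S$ such that, with $d_a=\sum_tf_{ta}$ and $M_t=\max\{0,\max_a\theta_av_{ta}\}$,
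\begin{itemize}
\item[(a)] $\sum_af_{ta}\le\nu_t$ and $\theta_ad_a\le\mu_a$;
\item[(b)] $f_{ta}(M_t-\theta_av_{ta})=0$ and $(\nu_t-\sum_af_{ta})M_t=0$;
\item[(c)] $\sum_{a\in S}\theta_af_{aa}\ge1-(\tau+1)D$.
\end{itemize}

\smallskip\noindent\emph{The claim implies the lemma.} Define a mechanism as follows. Independently for each agent, a report $t$ is \emph{admitted with surrogate $a$} with probability $\theta_af_{ta}/\nu_t$. A rejected agent is given surrogate $a$ with probability proportional to $\mu_a-\theta_ad_a$. (If these numbers are all zero, nobody is rejected.) Run $G$ on the surrogates, and exclude the rejected agents.

If types are drawn from $\nu$ and reported truthfully, the surrogates are independent with distribution $\mu$. An agent of type $t$ who reports $s$ therefore has interim utility $\sum_a(f_{sa}/\nu_s)\theta_av_{ta}\le M_t$. By (b), equality holds when $s=t$. So the mechanism has zero regret and is individually rational. Since $0\le w\le1$ and $\theta_af_{aa}\le\mu_a$, its value is at least
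\[
\sum_{a\in S}\theta_af_{aa}\,w(a,\varphi(a))\ \ge\ V(\mu)-\sum_{a\in S}(\mu_a-\theta_af_{aa})\ \ge\ V(\mu)-(\tau+1)D .
\]

\smallskip\noindent\emph{Proof of the claim.} Conditions (a)--(c) are closed in $(v,f,\theta)$, and $(f,\theta)$ lies in a compact set. We may therefore add a small positive constant to every $v_{ta}$ and pass to the limit. So assume that $v_{tt}>0$ for $t\in S$.

Consider all $f\ge0$ such that $f_{ta}=0$ whenever $v_{ta}\le0$, and $\sum_af_{ta}=\nu_t$ whenever row $t$ of $v$ has a positive entry. Over this compact set, minimize
\[
-\sum_{t,a:\,v_{ta}>0}f_{ta}\log v_{ta}+\sum_{a\in S}H_a(d_a),\qquad H_a(d)=\int_0^d\max\Big\{0,\log\frac y{\mu_a}\Big\}\,dy .
\]
Among the minimizers, choose one with the largest $\sum_{a\in S}f_{aa}$. Let $\theta_a=\mu_a/\max\{\mu_a,d_a\}$, so that $H_a'(d_a)=-\log\theta_a$. Condition (a) holds by construction. Condition (b) is the first-order condition for moving mass within a row.

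To prove (c), draw an arc $t\to a$ whenever $t\ne a$ and $f_{ta}>0$. Let $\out(t)$ and $\inn(t)$ be the total flow on the arcs leaving and entering $t$. We make two observations.

First, there is no directed cycle. A cycle would lie in $S$, and we could move a small mass from $f_{ta}$ to $f_{tt}$ on each of its arcs. This leaves every $d_a$ unchanged. It does not raise the minimized function, because $v_{tt}\ge v_{ta}$, and it increases $\sum_af_{aa}$. That contradicts the choice of $f$.

Second, if $t\in S$ has an arc $t\to a$, then $d_t\ge\mu_t$. Otherwise moving a small mass from $f_{ta}$ to $f_{tt}$ keeps $H_t$ at zero and gives the same contradiction. For $t\in S$ we have $d_t=\nu_t-\out(t)+\inn(t)$. For $t\notin S$ we have $\inn(t)=\mu_t=0$ and $\out(t)\le\nu_t$. In both cases,
\[
\out(t)>0\quad\Longrightarrow\quad\out(t)-\inn(t)\le\nu_t-\mu_t .
\]

Now fix $t$ with $\out(t)>0$. Let $R$ consist of $t$ and all types with a directed path to $t$. Every member of $R$ has positive outflow, no arc enters $R$, and every arc from $t$ leaves $R$. Hence
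\[
\out(t)\le\sum_{s\in R}(\out(s)-\inn(s))\le\nu(R)-\mu(R)\le D .
\]
Since $\nu(T\setminus S)\le D$, and this quantity is zero if $S=T$, we obtain
\[
\sum_{a\in S}f_{aa}=\nu(S)-\sum_{a\in S}\out(a)\ge1-\tau D .
\]

Finally, let $Q=\{a\in S:\theta_a<1\}$. If $t\in S\setminus Q$ and $a\in Q$, then $\theta_tv_{tt}>\theta_av_{ta}$, so $f_{ta}=0$ by (b). All flow into $Q$ thus comes from $Q'=Q\cup(T\setminus S)$, and
\[
\sum_{a\in S}(1-\theta_a)f_{aa}\le\sum_{a\in Q}(d_a-\mu_a)\le\nu(Q')-\mu(Q')\le D .
\]
The last two displays give (c). \qed

\subsection{Proof of Theorem~\ref{thm:value}}\label{app:value}
For each full-support $\nu$, let $G_\nu$ attain $V(\nu)$, and let $F$ be GS-X for this family. By Theorem~\ref{thm:exact}, $F$ is strategyproof. Each agent receives a mixture of $\nul$ and of individually rational lotteries, so her expected utility is nonnegative.

Fix a profile and any prior $\mu$. Given $\zeta$, a settled agent receives $\varphi_\nu(t_i)$ with weight $1/Z$, and $w$ takes values in $[0,1]$. Applying the two inequalities of Lemma~\ref{lem:grid} in turn gives
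\[
W(F,\bt)\ge\E_\zeta\Big[\sum_t\frac{c_t}n\,w(t,\varphi_\nu(t))\Big]-e(c)\ge\E_\zeta[V(\nu)]-2e(c).
\]
By Lemma~\ref{lem:lip} and the triangle inequality,
\begin{equation}\label{eq:value}
W(F,\bt)\ge V(\mu)-(\tau+1)\|\mu-c/n\|-(\tau+3)e(c).
\end{equation}
Setting $\mu=c/n$ proves (i).

For (ii), take the expectation of \eqref{eq:value} under $\mu$. We have $\E\|\mu-c/n\|\le\frac12\sum_t(\mu_t/n)^{1/2}\le\frac12(\tau/n)^{1/2}$, and $e(c)\le4\tau n^{-1/3}$. If $\mu_{\min}>0$, then $\E[1/(c_t+1)]\le1/(n\mu_t)$, so Jensen's inequality also gives
\[
\E\,e(c)\le4\tau\,\E\Big(\sum_t\frac2{c_t+1}\Big)^{1/2}\le4\tau\Big(\frac{2\tau}{n\mu_{\min}}\Big)^{1/2}.
\]
Let $J=\max\{n^{2/3},n\mu_{\min}\}\le n$. Since $\tau\ge2$, the expected loss is at most $(\frac34\tau^{3/2}+10\sqrt2\,\tau^{5/2})J^{-1/2}\le15\tau^{5/2}J^{-1/2}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Let $\beta=1/(25\sqrt K)$ and $T=\{1,2\}$. An outcome is either $\nul$ or a pair $(\ell,\omega)$, with a \emph{label} $\ell\in\{1,2\}$ and a \emph{state} $\omega\in\{0,1\}$. An allocation is feasible if all agents who are not excluded have the same state. Type~1 has utility zero for every outcome. Type~2 has
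\[
u_2(\ell,\omega)=\tfrac12\omega+\beta\cdot\mathbf 1\{\ell=1\},\qquad u_2(\nul)=0 .
\]
The objective is $1$ if an agent's label equals her type, and $0$ otherwise. Identify a prior with the probability $p$ of type~2, and let $I=[\frac K{2n},\frac{3K}n]$. On $I$ we have $\mu_{\min}=p$.

\smallskip\noindent\emph{The Bayesian optimum equals one on $I$.} For $p\in I$, the distribution $\Bin(n-1,p)$ has variance at most $3K$. By Chebyshev's inequality it puts mass at least $\frac34$ on a set of at most $4\sqrt{3K}+1\le8\sqrt K$ integers. So some integer $j$ has probability at least $3/(32\sqrt K)$. Give each agent the label she reports, and choose state~1 exactly when more than $j$ agents report type~2. By telling the truth, an agent of type~2 gives up $\beta$ and gains at least $3/(64\sqrt K)>\beta$ in expectation through the state. The mechanism has zero regret, is individually rational, and has value one.

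\smallskip\noindent\emph{Losses at fixed counts.} Let $F$ be $\frac\beta2$-strategyproof. Permuting the agents at random preserves this property and the expected objective, so assume that $F$ is anonymous. When $k$ agents report type~2, let $r(k)$ be the probability that some agent has state~1. Let $\rho_t(k)$ be the probability that a given agent who reports $t$ does not receive label $t$. The objective then falls short of one by
\[
L(k)=(1-k/n)\rho_1(k)+(k/n)\rho_2(k).
\]
Consider an agent of type~2 when $k$ other agents report type~2. Telling the truth gives her at most $\frac12r(k+1)+\beta\rho_2(k+1)$. Reporting type~1 gives her at least
\[
\tfrac12(r(k)-\rho_1(k))+\beta(1-\rho_1(k))\ge\tfrac12r(k)+\beta-\rho_1(k).
\]
Therefore $\frac\beta2\le\frac12(r(k+1)-r(k))+\rho_1(k)+\beta\rho_2(k+1)$. Summing over $k=K,\dots,2K-1$ gives
\[
\frac{K\beta}2\le\frac12+\sum_{k=K}^{2K}\big(\rho_1(k)+\beta\rho_2(k)\big).
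\]
For $K\le k\le2K$ we have $1-k/n\ge\frac12$ and $k/n\ge K/n\ge K^{-1/2}\ge\beta$. So each summand is at most $2L(k)$. Also $K\beta\ge2$, because $K\ge2500$. It follows that
\begin{equation}\label{eq:loss}
\sum_{k=K}^{2K}L(k)\ge\frac{K\beta}8 .
\end{equation}

\smallskip\noindent\emph{Losses at a prior.} For $K\le k\le2K$,
\[
\int_I\Prob(\Bin(n,p)=k)\,dp=\frac{\Prob(B\in I)}{n+1},\qquad B\sim\operatorname{Beta}(k+1,n-k+1).
\]
The mean of $B$ lies in $[\frac Kn,\frac{5K}{2n}]$, and its variance is at most $3K/n^2$. By Chebyshev's inequality, $\Prob(B\in I)\ge1-12/K\ge\frac12$. The interval $I$ has length $5K/(2n)$. By \eqref{eq:loss}, the expected loss averaged over $p\in I$ is at least
\[
\frac{2n}{5K}\cdot\frac1{2(n+1)}\cdot\frac{K\beta}8\ge\frac\beta{50}=\frac1{1250\sqrt K}.
\]
Some prior in $I$ has at least this loss. \qed

\medskip
The same environment shows that Theorem~\ref{thm:general} is tight. Use the mechanisms above as the Bayesian family on $I$, and constant mechanisms elsewhere. Suppose that some mechanism satisfied both parts of that theorem with $\eta\le\beta/2$ in place of $e(c)$, at all profiles with between $K$ and $2K$ agents of type~2. The derivation of \eqref{eq:loss} uses incentives only at these profiles. Every prior within $\eta$ of their empirical distributions lies in $I$, so part (ii) gives $L(k)\le\eta$ for $K\le k\le2K$. Then \eqref{eq:loss} forces $\eta\ge\beta/9$.

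\end{document}
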